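\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\wcat}{wcat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\wsecat}{wsecat}
\DeclareMathOperator{\wTC}{wTC}
\DeclareMathOperator{\cuplength}{cuplength}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Weak sectional category and the relative diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'{\i}a Calcines and Vandembroucq compared the weak sectional category of a map with the weak categories of its target and of its cofibre, and with the nilpotency of its kernel in cohomology. We give a short proof of their theorem, under the original hypotheses. Its hardest part, previously deduced from a theorem on homotopy pushouts, is proved by a single explicit homotopy.
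\end{abstract}

\section*{Introduction.}

A map $p:E\to B$ has sectional category $\secat(p)\leq n$ when it has homotopy sections over $n+1$ open sets covering $B$. This invariant goes back to Schwarz \cite{Sch}, who bounded it from below by the nilpotency of the kernel of $p^*$ in cohomology. Starting from Fass\`o's description of $\secat$ by fatwedges \cite{F}, Garc\'{\i}a Calcines and Vandembroucq \cite{GV} defined a sharper lower bound, the \emph{weak sectional category} $\wsecat(p)$. It extends the weak category $\wcat$ of Berstein and Hilton \cite{BH} from spaces to maps. Their main result is the following \cite[Theorem 21]{GV}.

\medskip
\noindent\textbf{Theorem.} For every map $p:E\to B$, with homotopy cofibre $C_p$, and for cohomology with coefficients in any commutative ring:
\begin{enumerate}
\item[(a)] $\wsecat(p)\leq\wcat(B)$;
\item[(b)] $\wsecat(p)\leq\wcat(C_p)$;
\item[(c)] $\wsecat(p)\geq\wcat(C_p)-1$;
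\item[(d)] $\wsecat(p)\geq\nil\ker p^*$;
\item[(e)] when $p$ has a homotopy retraction, $\wsecat(p)=\wcat(C_p)$ and $\nil\ker p^*=\cuplength(C_p)$.
\end{enumerate}

The purpose of this note is to simplify the proof. In \cite{GV} the longest argument is the one for (c). One first bounds $\wsecat$ of a map between two homotopy pushouts, using two cubical diagrams and two homotopy extensions (Theorem 17). From this one derives an inequality for composites (Corollary 18), which is then combined with a computation of $\wsecat$ for null-homotopic maps (Lemma 19). We replace this whole chain by one formula. If $p$ is a cofibration and $H_t$ is a null-homotopy witnessing $\wsecat(p)=n$, then
$$([b],t)\longmapsto H_t(b)\wedge[b]$$
is a null-homotopy witnessing $\wcat(B/E)\leq n+1$. Although $H_t$ need not be defined on $B/E$, this expression is, because its last factor is the base point whenever $b\in E$.

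Two other steps also become shorter. In Section 1 we read off the cofibre of the fatwedge from a quotient map, so the pushout theorem for fatwedges and the $3\times3$ colimit argument behind it \cite[Proposition 12, Lemma 13]{GV} are not needed. In Section 2, which contains the proof of the theorem, we obtain (e) by factoring a map through a cone, in place of the Barratt--Puppe sequence. Section 3 records the application to Farber's topological complexity \cite{Far}.

The later papers \cite{CGV,GV2} quote the theorem from \cite{GV}, and \cite{GV2} adapts the original arguments to a stable variant. We know of no other proof in the literature. Our ingredients have the following origins. The statements of Propositions \ref{fat} and \ref{char} are in \cite{GV}, as are the deductions of (a), (b) and the second half of (e). For (d) we use the usual cup product argument, which \cite{GV} phrases with Eilenberg--Mac Lane spaces. Smashing homotopies together is a classical device in Lusternik--Schnirelmann theory, and it is also used in \cite[Theorem 17]{GV}. What shortens the proof here is to combine it with the relative diagonal $B/E\to B\wedge(B/E)$, familiar from relative cup products and Thom spaces. That the difference between $\wsecat(p)$ and $\wcat(B/E)$ is the difference between null-homotopies and null-homotopies relative to $E$ was made explicit in \cite{CGV}. For the analogues of (c) for $\secat$ and $\cat$, see \cite{AS,DE}.

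As in \cite{GV}, spaces are well-pointed, compactly generated and Hausdorff, and products are formed in that category. Maps, homotopies, cones and cylinders are pointed unless we say otherwise, and cofibrations are closed inclusions. Besides the exact sequence and the products of singular cohomology, we use the following standard facts (see \cite{M,W} for the first and \cite{St} for the second).
\begin{enumerate}
\item[(F1)] Homotopy pullbacks and homotopy pushouts are invariant under homotopy equivalences, and a pushout along a cofibration is a homotopy pushout. In particular, for a cofibration $E\subset B$, collapsing the cone gives a homotopy equivalence $B\cup CE\to B/E$.
\item[(F2)] A product of two quotient maps is a quotient map. If $A\subset X$ and $A'\subset X'$ are cofibrations, so is $A\times X'\cup X\times A'\subset X\times X'$.
\end{enumerate}

\section{Joins and the cofibre of the sectional fatwedge.}

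Given maps $U\to Z\leftarrow V$ with homotopy pullback $P$, their \emph{join} is the induced map to $Z$ from the homotopy pushout of $U\leftarrow P\to V$.

\begin{definition}[\cite{GV}]
{\rm The \emph{sectional fatwedges} $\kappa_n:T^n(p)\to B^{n+1}$ of $p:E\to B$ are given by $\kappa_0=p$ and, for $n\geq1$, by taking $\kappa_n$ to be the join of $\kappa_{n-1}\times id_B$ and $id_{B^n}\times p$.}
\end{definition}

We write $X^{[k]}$ for the $k$-fold smash power of $X$. For a cofibration $E\subset B$, we write $q:B\to B/E$, $b\mapsto[b]$, for the quotient map.

\begin{proposition}\label{fat}
If $p$ is a cofibration $E\subset B$, then $\kappa_n$ is equivalent over $B^{n+1}$ to the inclusion of
$$T^n=\{(b_0,\dots,b_n)\in B^{n+1}\mid \text{some } b_i \text{ lies in } E\}.$$
This inclusion is a cofibration, and its cofibre is given by
\begin{equation}\label{quot}
B^{n+1}\longrightarrow (B/E)^{[n+1]},\qquad (b_0,\dots,b_n)\longmapsto[b_0]\wedge\dots\wedge[b_n].
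\end{equation}
\end{proposition}

\begin{proof}
The case $n=0$ is clear. Assume the result for $n-1$ and put $T=T^{n-1}$. The first square below is the product of the other two:
$$\xymatrix{
T\times E\ar[r]\ar[d] & B^n\times E\ar[d] & T\ar[r]\ar@{=}[d] & B^n\ar@{=}[d] & E\ar@{=}[r]\ar[d] & E\ar[d]\\
T\times B\ar[r] & B^n\times B & T\ar[r] & B^n & B\ar@{=}[r] & B.}$$
A square with two parallel identities is a homotopy pullback. So is a product of homotopy pullbacks, since a path in a product is a pair of paths. Hence $T^n(p)$ is the homotopy pushout of the cofibrations $T\times B\leftarrow T\times E\to B^n\times E$. By (F1) it is equivalent over $B^{n+1}$ to $T\times B\cup B^n\times E=T^n$.

By (F2), the inclusion $T^n\subset B^{n+1}$ is a cofibration, and (\ref{quot}) is a quotient map, being $q^{n+1}$ followed by the projection onto the smash product. The only identification that (\ref{quot}) makes is to collapse $T^n$ to a point.
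\end{proof}

\section{Bounds for the weak sectional category.}

\subsection{The definition in terms of the reduced diagonal}

Let $\bar\Delta^X_k:X\to X^{[k]}$ be the reduced diagonal, $x\mapsto x\wedge\dots\wedge x$. Then $\wcat(X)$ is the least $n\geq0$ with $\bar\Delta^X_{n+1}\simeq *$. For an ideal $J$, the number $\nil J$ is the least $n\geq0$ with $J^{n+1}=0$, and $\cuplength(X)=\nil\tilde H^*(X)$. Here and below, the least element of the empty set is $\infty$.

\begin{definition}[\cite{GV}]
{\rm Let $l_n$ be the canonical map from $B^{n+1}$ to the homotopy cofibre of $\kappa_n$, and let $\Delta_{n+1}:B\to B^{n+1}$ be the diagonal. Then $\wsecat(p)$ is the least $n\geq0$ with $l_n\Delta_{n+1}\simeq *$.}
\end{definition}

For a cofibration, formula (\ref{quot}) identifies $l_n\Delta_{n+1}$ with $b\mapsto[b]\wedge\dots\wedge[b]$. We have therefore proved:

\begin{proposition}\label{char}
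If $p$ is a cofibration $E\subset B$, then $\wsecat(p)$ is the least $n$ for which the map
$$d_n:=\bar\Delta^{B/E}_{n+1}\circ q=q^{[n+1]}\circ\bar\Delta^B_{n+1}:B\longrightarrow(B/E)^{[n+1]}$$
is null-homotopic.
\end{proposition}

\subsection{Passing null-homotopies to the quotient}

The next lemma will give (c) and (e).

\begin{lemma}\label{key}
Let $E\subset B$ be a cofibration and let $f:B/E\to Y$ satisfy $fq\simeq *$.
\begin{enumerate}
\item[(i)] The map $B/E\to Y\wedge(B/E)$, $x\mapsto f(x)\wedge x$, is null-homotopic.
\item[(ii)] If $E\subset B$ has a homotopy retraction, then $f$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a homotopy $H_t:B\to Y$ with $H_0=fq$ and $H_1=*$.

(i) The map $(b,t)\mapsto H_t(b)\wedge[b]$ sends $E\times I$ to the base point. It therefore descends to $(B/E)\times I$, where it is the required null-homotopy.

(ii) Let $c:B\cup CE\to B/E$ collapse the cone. Extending $H_t$ along the cofibration $B\subset B\cup CE$, we deform $fc$ to a map $g$ with $g(B)=*$. As $E\subset B$ is a cofibration, the homotopy retraction can be deformed to a strict retraction $r:B\to E$. Let $R:B\cup CE\to CE$ be $r$ on $B$ and the identity on $CE$. Then
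$$g=(g|_{CE})\circ R,$$
since the two sides agree on $CE$ and both send $B$ to the base point. The cone is contractible, so $fc\simeq g\simeq *$. Since $c$ is a homotopy equivalence, $f\simeq *$.
\end{proof}

\subsection{The inequalities}

\begin{proof}[Proof of the Theorem]
Replace $p$ by the inclusion of $E$ in its mapping cylinder. By (F1) this changes none of the invariants in the statement, and it preserves the existence of a homotopy retraction. So we may assume that $p$ is a cofibration $E\subset B$, take $C_p=B/E$, and use Proposition \ref{char}.

The map $d_n$ factors through $\bar\Delta^B_{n+1}$ and through $\bar\Delta^{B/E}_{n+1}$. This gives (a) and (b).

If $\wsecat(p)=\infty$, then (c) and (d) are trivial and the first equality in (e) follows from (b). So let $n=\wsecat(p)$ be finite, and put $f=\bar\Delta^{B/E}_{n+1}$. Then $fq=d_n\simeq *$.

(c) The map $x\mapsto f(x)\wedge x$ is $\bar\Delta^{B/E}_{n+2}$. It is null-homotopic by Lemma \ref{key}(i), so $\wcat(B/E)\leq n+1$.

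(d) Let $x_0,\dots,x_n\in\ker p^*$. By exactness, $x_i=q^*y_i$ with $y_i\in\tilde H^*(B/E)$. The cup product $y_0\cdots y_n$ equals $f^*y$, where $y\in\tilde H^*((B/E)^{[n+1]})$ is the external product of the $y_i$. Hence $x_0\cdots x_n=(fq)^*y=0$.

(e) Lemma \ref{key}(ii) gives $f\simeq *$, so $\wcat(B/E)\leq n$, and equality holds by (b). Finally, whatever the value of $\wsecat(p)$, the retraction makes $p^*$ surjective in every degree. By the long exact sequence, the multiplicative map $q^*:\tilde H^*(B/E)\to\ker p^*$ is then bijective. Thus $\cuplength(B/E)=\nil\ker p^*$.
\end{proof}

\noindent\textbf{Remark.} The inequality $\wsecat(p)\leq\secat(p)$ for normal $B$ is not part of the theorem, but it too can be obtained directly, by Whitehead's classical argument for $\cat$ (see \cite{W}). Let $j:B\to C_p$ be the inclusion. Proposition \ref{char}, applied to the mapping cylinder, shows that $\wsecat(p)$ is the least $n$ with $\bar\Delta^{C_p}_{n+1}j\simeq *$. Suppose that $p$ has homotopy sections over an open cover $U_0,\dots,U_n$. Since $jp\simeq *$, there are free homotopies $K^i$ from $j|_{U_i}$ to $*$. By normality, choose $\varphi_i:B\to I$ with support in $U_i$ such that at each point some $\varphi_i$ equals $1$. Put $j^i_t(b)=K^i(b,t\varphi_i(b))$ on $U_i$ and $j^i_t(b)=j(b)$ elsewhere. Then $j^0_t(b)\wedge\dots\wedge j^n_t(b)$ is a free null-homotopy of $\bar\Delta^{C_p}_{n+1}j$. A pointed one also exists, because $B$ is well-pointed.

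\section{Application to weak topological complexity.}

The weak topological complexity of \cite{GV} is $\wTC(X)=\wsecat(\Delta_X)$, where $\Delta_X:X\to X\times X$ is the diagonal. Either projection is a retraction of $\Delta_X$, so the theorem yields at once:

\begin{corollary}[\cite{GV}]
For every space $X$,
$$\nil\ker\Delta_X^*=\cuplength(C_{\Delta_X})\leq\wTC(X)=\wcat(C_{\Delta_X})\leq\wcat(X\times X).$$
\end{corollary}

In \cite{GV} this is stated over a field, with $\nil\ker\Delta_X^*$ written as the nilpotency of Farber's ideal of zero-divisors, the kernel of $\cup:H^*(X)\otimes H^*(X)\to H^*(X)$. For $X$ of finite type the two ideals agree by the K\"unneth theorem.

The two nilpotencies agree for every $X$. Indeed, the cross product embeds $\ker\cup$ in $\ker\Delta_X^*$. Conversely, a nonzero product of classes $u_i\in\ker\Delta_X^*$ is detected by a singular cycle, so it survives under $(g\times g)^*$ for some map $g$ from a finite complex to $X$. Dualizing the K\"unneth theorem in homology gives $\im(g\times g)^*=\im g^*\otimes\im g^*$, so some $w_i\in H^*(X)\otimes H^*(X)$ has the same pullback as $u_i$. Since $g^*(\cup w_i)=g^*\Delta_X^*u_i=0$, the zero-divisor $w_i-(\cup w_i)\otimes1$ has this pullback too. The product of these zero-divisors is therefore nonzero.

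\begin{thebibliography}{99}

\bibitem{AS} M. Arkowitz and J. Strom. The sectional category of a map. \textit{Proc. Roy. Soc. Edinburgh} 134A (2004), 639--652.

\bibitem{BH} I. Berstein and P.J. Hilton. Category and generalized Hopf invariants. \textit{Illinois J. Math.} 4 (1960), 437--451.

\bibitem{CGV} J.G. Carrasquel-Vera, J.M. Garc\'{\i}a Calcines and L. Vandembroucq. Relative category and monoidal topological complexity. arXiv:1403.8089 (2014).

\bibitem{DE} J.P. Doeraene and M. El Haouari. Up-to-one approximations of sectional category and topological complexity. \textit{Topology Appl.} 160 (2013), 766--783.

\bibitem{Far} M. Farber. Topological complexity of motion planning. \textit{Discrete Comput. Geom.} 29 (2003), 211--221.

\bibitem{F} A. Fass\`o Velenik. \textit{Relative homotopy invariants of the type of the Lusternik--Schnirelmann category}. Ph.D. thesis, Freie Universit\"at Berlin, 2002.

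\bibitem{GV} J.M. Garc\'{\i}a Calcines and L. Vandembroucq. Weak sectional category. \textit{J. London Math. Soc.} 82 (2010), 621--642. Statements are numbered as in arXiv:0901.4426.

\bibitem{GV2} J.M. Garc\'{\i}a Calcines and L. Vandembroucq. A study of the Ganea conjecture for topological complexity by using weak topological complexity. arXiv:2307.12965 (2023).

\bibitem{M} M. Mather. Pull-backs in homotopy theory. \textit{Canad. J. Math.} 28 (1976), 225--263.

\bibitem{Sch} A. Schwarz. The genus of a fiber space. \textit{Amer. Math. Soc. Transl.} 55 (1966), 49--140.

\bibitem{St} N.E. Steenrod. A convenient category of topological spaces. \textit{Michigan Math. J.} 14 (1967), 133--152.

\bibitem{W} G.W. Whitehead. \textit{Elements of Homotopy Theory}. Graduate Texts in Mathematics 61, Springer, 1978.

\end{thebibliography}
\end{document}
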